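\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[The Sandpile Group of a Regular Tree]{A Short Computation of the Sandpile Group of a Regular Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine decomposed the sandpile group of the wired regular tree into cyclic groups. We prove his theorem directly from the defining relations, by one induction whose step is a single change of basis. The device is to give the root a parent that is not wired to the sink. The same computation decomposes the sandpile group of a ball in the regular tree, and Toumpakari's conjectured formula for the ranks of its Sylow subgroups can then be read off.
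\end{abstract}
\maketitle

\section{Introduction}

Take $k$ copies of the integers and glue them together along the multiples of $q$. What group results? In symbols, for positive integers $k$ and $q$ we are asking about the abelian group
\[ M(k,q) = \langle e_1,\ldots,e_k \mid qe_1 = \cdots = qe_k \rangle. \]
Throughout, $\Z_q$ stands for $\Z/q\Z$, and $H^m$ for the direct sum of $m$ copies of a group~$H$.

\begin{lemma} \label{glue}
Let $y=c_1e_1+\cdots+c_ke_k$, where the $c_i$ are integers with sum $1$. There is an isomorphism $M(k,q) \simeq \Z \oplus \Z_q^{k-1}$ taking $y$ to $(1,0)$. Moreover, $qe_1=qy$ in $M(k,q)$.
\end{lemma}

\begin{proof}
Regard $e_1,\ldots,e_k$ as the standard basis of $\Z^k$, and let $K$ be the subgroup of vectors with coordinate sum $0$. The $k-1$ vectors $e_i-e_1$ with $i\geq 2$ are a basis of~$K$, so $M(k,q)=\Z^k/qK$. Since $y$ has coordinate sum $1$, we have $\Z^k=\Z y\oplus K$, and therefore $M(k,q)=\Z y \oplus K/qK$. The last assertion holds because $e_1-y\in K$.
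\end{proof}

The purpose of this note is to show that Lemma~\ref{glue}, used once for each level, computes the sandpile group of a regular tree.

Fix $d\geq 3$ and put $a=d-1$. For $n \geq 1$, let $T_n$ be the rooted tree whose leaves all lie at distance $n-1$ from the root and whose other vertices have $a$ children each. To form the \emph{wired tree} $\bar{T}_n$, for $n \geq 2$, merge the leaves into one sink vertex, keeping parallel edges, and join the root to the sink by one more edge. Let
\[ q_0=0, \qquad q_{j+1}=1+aq_j, \]
so that $q_j=1+a+\cdots+a^{j-1}$. The definition of the sandpile group $SP(G)$ of a graph $G$ is recalled in section~2.

\begin{theorem}[Levine {\cite[Theorem 1.2]{Levine}}] \label{main}
For all $d \geq 3$ and $n\geq 2$,
\[ SP\big(\bar{T}_n\big) \simeq \Z_{q_n} \oplus H_n, \qquad \text{where} \quad H_n = \bigoplus_{j=2}^{n-1} \Z_{q_j}^{(a-1)a^{n-1-j}}. \]
\end{theorem}

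The only earlier proof known to us is Levine's, which also appears in \cite[Chapter~4]{Thesis}. It works with recurrent chip configurations. Levine classifies these using the burning algorithm, and deduces that a quotient of the sandpile group of a tree is isomorphic to a quotient of the sum of the groups of its branches. He then finds the order of the root by following toppling cascades, and splits off the subgroup it generates by averaging over automorphisms of the tree. A final induction identifies the complement as $H_n$. We keep his idea of inducting on branches, and his recursion (\ref{Hrec}) for $H_n$, but none of the preceding steps is needed. Nor do we need to know the order of the group, whether from a determinant or from a count of spanning trees.

The closest earlier work in method is that of Toumpakari \cite{Toumpakari}, who used generators and relations to obtain the order, exponent and rank of the sandpile group of a ball in the regular tree. Her Lemma~7.1 says that $q_j x = q_{j-1}x'$ whenever $x$ is the root of a branch $T_j$ and $x'$ is its parent. Our inductive hypothesis strengthens this relation: $x$ and $x'$ are $q_{j-1}$ and $q_j$ times a single element, which generates a direct summand of the group presented by the branch. Eliminating a vertex by means of the relation at its child is a standard step; see for instance \cite[section~2]{RS}. Merging graphs at a vertex is used in \cite{ADGL} to study critical groups of arithmetical structures on trees. Our proofs do not rely on any result from these papers.

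Section~2 writes down the presentation of the sandpile group. Section~3 frees the parent of the root, which makes the group of any tree a gluing of the groups of its branches. Theorem~\ref{main} is proved in section~4. Section~5 is an application: we decompose the sandpile group of the ball, and recover the formula conjectured in \cite{Toumpakari} and proved in \cite{Levine}.

\section{The Sandpile Group}

Let $G$ be a finite connected loopless multigraph, one of whose vertices $s$ is the sink. Its \emph{sandpile group} $SP(G)$ is the integer cokernel of the matrix obtained from the Laplacian of $G$ by deleting the row and column of $s$ \cite{Dhar,Lorenzini}. Reading each column as a relation, we see that $SP(G)$ is the abelian group generated by the vertices of $G$, subject to $s=0$ and to
\begin{equation} \label{relation}
\deg(x)\, x = \sum_{w\sim x} w
\end{equation}
for each $x\neq s$. The sum has one term for each edge at $x$. We call (\ref{relation}) the \emph{relation at~$x$}.

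\section{General Trees}

Let $T$ be a finite tree with root $r$. A \emph{leaf} is a vertex without children; in a one-vertex tree the root is a leaf. Attach a new vertex $t$, the \emph{stem}, as the parent of~$r$.

\begin{definition}
The abelian group $A(T)$ is generated by $t$ and the vertices of $T$. Its relations are $x=0$ for each leaf $x$ of $T$, and (\ref{relation}) for each other vertex $x$ of $T$, counting the edge from $r$ to $t$. No relation is imposed at $t$.
\end{definition}

Setting $t=0$ turns the new edge into an edge from the root to the sink. In particular, for $n \geq 2$,
\begin{equation} \label{wire}
SP\big(\bar{T}_n\big) = A(T_n)/\langle t\rangle.
\end{equation}
The advantage of postponing this quotient is that $A(T)$ obeys a simple recursion. Suppose $r$ has children $r_1,\ldots,r_k$, with $k\geq 1$. Let $T^i$ be the branch consisting of $r_i$ and its descendants, and write $t_i$ for the stem in $A(T^i)$.

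\begin{lemma} \label{branches}
The group $A(T)$ is the quotient of $A(T^1)\oplus\cdots\oplus A(T^k)$ by the relations $t_1=\cdots=t_k$. Here $r$ is the common image of the $t_i$, and
\begin{equation} \label{stem}
t=(k+1)r-(r_1+\cdots+r_k).
\end{equation}
\end{lemma}

\begin{proof}
Equation (\ref{stem}) is the relation at $r$, and no other relation involves $t$. We may therefore delete both $t$ and (\ref{stem}) from the presentation. What remains is the union of the presentations of the $A(T^i)$, with $r$ serving as the stem in each.
\end{proof}

\section{Regular Trees}

The groups $H_n$ of Theorem~\ref{main} satisfy $H_1=H_2=0$ and
\begin{equation} \label{Hrec}
H_{n+1} \simeq \Z_{q_n}^{a-1}\oplus H_n^a \qquad (n\geq 1),
\end{equation}
where the case $n=1$ holds because $q_1=1$.

\begin{prop} \label{free}
For every $n\geq 1$ there is an isomorphism $A(T_n)\simeq \Z\oplus H_n$ taking the stem to $(q_n,0)$ and the root to $(q_{n-1},0)$.
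\end{prop}

\begin{proof}
We induct on $n$. In $A(T_1)$ the root is $0$ and the stem is a free generator, as required.

The tree $T_{n+1}$ has $a$ branches, each a copy of $T_n$. By the inductive hypothesis we may write the group of the $i$-th branch as $\Z e_i\oplus H_n$, with $t_i=q_ne_i$ and $r_i=q_{n-1}e_i$. Lemma~\ref{branches} then gives
\[ A(T_{n+1}) \simeq M(a,q_n)\oplus H_n^a, \qquad r=q_ne_1. \]
Consider the element
\[ y = r-(r_1+\cdots+r_a) = q_ne_1-q_{n-1}(e_1+\cdots+e_a). \]
Its coefficients add up to $q_n-aq_{n-1}=1$. So by Lemma~\ref{glue} and (\ref{Hrec}) there is an isomorphism
\[ A(T_{n+1}) \simeq \Z\oplus\Z_{q_n}^{a-1}\oplus H_n^a \simeq \Z \oplus H_{n+1} \]
taking $y$ to $(1,0)$, and $r=q_ne_1=q_ny$. Finally, (\ref{stem}) gives
\[ t=y+ar=(1+aq_n)y=q_{n+1}y. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (\ref{wire}) and Proposition~\ref{free},
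\[ SP\big(\bar{T}_n\big) \simeq (\Z\oplus H_n)\big/\langle (q_n,0)\rangle = \Z_{q_n}\oplus H_n. \qedhere \]
\end{proof}

Since $q_n-aq_{n-1}=1$, the root $(q_{n-1},0)$ generates the summand $\Z_{q_n}$. Thus the order of the root and the splitting of the subgroup it generates, which are ingredients of the proof in \cite{Levine}, come out here as consequences.

The proof also shows where regularity matters. Levine observes that the root subgroup does not split off when the root has two children, each with three leaves as children. For that tree the group of each branch is $\Z e_i$, with $r_i=e_i$ and $t_i=4e_i$. The coefficients of $y=4e_1-(e_1+e_2)$ add up to $2$, so Lemma~\ref{glue} does not apply to it.

\section{Balls and Toumpakari's Conjecture}

For $n \geq 1$, let $B_n$ be the rooted tree with $d$ branches, each a copy of $T_{n+1}$. This is the ball of radius $n+1$ in the infinite $d$-regular tree. Form $\bar{B}_n$ by merging its leaves into a sink, this time adding no edge at the root. Then $SP(\bar{B}_n)$ is the group called $G(d,n)$ in \cite{Toumpakari}. Its quotient by the root subgroup is computed in \cite[section~5]{Levine}. Proposition~\ref{free} yields the whole group.

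\begin{theorem} \label{ball}
For all $d \geq 3$ and $n\geq 1$,
\[ SP\big(\bar{B}_n\big) \simeq \Z_{da^nq_{n+1}} \oplus \Z_{q_{n+1}}^{d-2} \oplus \bigoplus_{j=2}^{n} \Z_{q_j}^{d(d-2)a^{n-j}}. \]
\end{theorem}

\begin{proof}
Put $q=q_{n+1}$. In $A(B_n)$, setting $t=r$ turns the relation at the root into $dr=r_1+\cdots+r_d$, which is the relation at the root of $\bar{B}_n$. Hence $SP(\bar{B}_n)=A(B_n)/\langle t-r\rangle$. By Lemma~\ref{branches} and Proposition~\ref{free},
\[ A(B_n)\simeq M(d,q)\oplus H_{n+1}^d, \]
with
\[ t-r = dqe_1-q_n(e_1+\cdots+e_d) = da^ne_1-q_nz, \qquad z=\sum_{i=2}^d(e_i-e_1). \]
The summand $H_{n+1}^d$ is the last term in the theorem. For the rest, note that $z$ and $e_3-e_1,\ldots,e_d-e_1$ form a basis of the lattice $K \subset \Z^d$ of vectors with coordinate sum $0$, and that $e_1$ completes them to a basis of $\Z^d$. Since $M(d,q)=\Z^d/qK$, we get
\[ M(d,q)/\langle t-r\rangle \simeq \Z_q^{d-2}\oplus \langle e_1,z \mid da^ne_1-q_nz=0,\ qz=0\rangle. \]
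The $2\times 2$ relation matrix of the last group has determinant $da^nq$, and its entries have no common factor because $q-aq_n=1$. Its Smith normal form is therefore $\operatorname{diag}(1,da^nq)$, so that group is cyclic of order $da^nq$.
\end{proof}

Let $p$ be a prime that does not divide $a$. The map $x\mapsto 1+ax$ permutes $\Z_p$, and its $j$-th iterate sends $0$ to $q_j$. If $\tau_p$ denotes the length of the cycle through $0$, then $p$ divides $q_j$ exactly when $\tau_p$ divides $j$. Also $\tau_p\geq 2$, as $q_1=1$. We can now state Toumpakari's conjecture, in the corrected form established by Levine.

\begin{cor}[{\cite[Theorem 5.1]{Levine}}]
If the prime $p$ does not divide $d(d-1)$, then the Sylow $p$-subgroup of $SP(\bar{B}_n)$ has rank
\[ d(d-2)\sum_{\substack{0\leq m<n \\ m\equiv n \ (\mathrm{mod}\ \tau_p)}} (d-1)^m \;+\;
\begin{cases} d-1, & \text{if } n\equiv -1 \pmod{\tau_p}; \\ 0, & \text{otherwise.} \end{cases} \]
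\end{cor}

\begin{proof}
The rank is the number of cyclic summands in Theorem~\ref{ball} whose order is divisible by $p$. The first $d-1$ summands count exactly when $\tau_p$ divides $n+1$. For $2\leq j\leq n$, the $d(d-2)a^{n-j}$ summands $\Z_{q_j}$ count exactly when $\tau_p$ divides $j$. Now put $m=n-j$. The value $m=n-1$ never occurs in the displayed sum, because $\tau_p\geq 2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ADGL} K. Archer, A. Diaz-Lopez, D. Glass and J. Louwsma, Generalized chip firing and critical groups of arithmetical structures on trees, arXiv:2505.05392 (2025).

\bibitem{Dhar} D. Dhar, Self-organized critical state of sandpile automaton models, \emph{Phys. Rev. Lett.} \textbf{64} (1990), 1613--1616.

\bibitem{Thesis} L. Levine, \emph{Limit Theorems for Internal Aggregation Models}, Ph.D. thesis, University of California, Berkeley, 2007. arXiv:0712.4358.

\bibitem{Levine} L. Levine, The sandpile group of a tree, \emph{European J. Combin.} \textbf{30} (2009), 1026--1035. arXiv:math/0703868.

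\bibitem{Lorenzini} D. J. Lorenzini, A finite group attached to the Laplacian of a graph, \emph{Discrete Math.} \textbf{91} (1991), 277--282.

\bibitem{RS} V. Reiner and D. Smith, Sandpile groups for cones over trees, arXiv:2402.15453 (2024).

\bibitem{Toumpakari} E. Toumpakari, On the sandpile group of regular trees, \emph{European J. Combin.} \textbf{28} (2007), 822--842. Statement numbers refer to arXiv:math/0403219.

\end{thebibliography}

\end{document}
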